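\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{Ad}}
\newcommand{\dr}{\operatorname{dr}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoreme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem*{notae}{Notation}

\title[Classifiability and sequentially split $*$-homomorphisms]
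{A short proof that classifiability passes along sequentially split $*$-homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barlak and Szab\'o proved that the domain of a sequentially split $*$-homomorphism is classifiable whenever its target is. The difficult part is the UCT, for which they use the embedding, classification and weak semiprojectivity theorems surrounding Kirchberg algebras. We give a short proof that uses only classical properties of $KK$-theory. It also shows that the UCT passes from the target to the domain as soon as the domain is nuclear.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
\noindent
The Elliott program concerns separable, simple \cstar-algebras that have finite nuclear dimension and satisfy the universal coefficient theorem (UCT) of Rosenberg and Schochet \cite{RS}. We call such algebras \emph{classifiable}. In examples, these conditions are often verified by comparison with a better understood algebra. Barlak and Szab\'o \cite{BS} found a general framework for this. They call a $*$-homomorphism $\phi:A\to B$ sequentially split if the inclusion of $A$ into its sequence algebra $A_\infty$ factors through $\phi$. Their main theorem, as stated in the introduction of \cite{BS}, is the following.

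\begin{theoreme}
Let $\phi:A\to B$ be a sequentially split $*$-homomorphism. If $B$ is classifiable, then $A$ is classifiable.
\end{theoreme}

Simplicity and finite nuclear dimension are inherited for elementary reasons, so the substance of the theorem is the UCT. The proof in \cite[2.10]{BS} adapts arguments of Kirchberg and of Dadarlat, who had shown that the UCT is a local property of nuclear \cstar-algebras \cite{Dad03}. It uses the $\CO_2$-embedding theorem and the Milnor sequence to replace $\phi$ by a sequentially split map between Kirchberg algebras. It then writes the target as an inductive limit of UCT Kirchberg algebras with finitely generated $K$-theory, which rests on the Kirchberg--Phillips classification. Finally, it invokes the theorem of Lin and Spielberg that these building blocks are weakly semiprojective. We are not aware of a simpler proof in the literature.

The proof given here uses none of these results. To verify the UCT for $A$, one has to show that $KK(A,D)=0$ for every stable $D$ with $K_*(D)=0$. We do this in three steps.
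\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The $K$-theory of $D_\infty$ vanishes, so the UCT for $B$ gives $KK(B,D_\infty)=0$.
\item Every $*$-homomorphism into $D_\infty$ extends along a sequentially split map. In Cuntz's picture, $KK$-classes are $*$-homomorphisms, so $KK(A,D_\infty)=0$.
\item A half-exact homotopy functor that vanishes on $D_\infty$ and on $(SD)_\infty$ vanishes on $D$.
\end{enumerate}
Nuclearity is needed only in (c), to make $KK(A,-)$ half-exact. In particular, $B$ does not have to be nuclear for the UCT to pass to $A$.

The ingredients have precedents, and the contribution of this paper is to combine them. The vanishing of $K_*(D_\infty)$ follows from a known computation of the $K$-theory of products, see \cite[Section 2.7]{WYbook}. The extension property in (b) is a standard reindexing argument, close to \cite[2.2]{BS}. The exact sequence behind (c) is the one with which Thomsen \cite{Tho} compares discrete and continuous asymptotic homomorphisms. We prove all three steps in full.

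There is other related work. When the splitting has a continuous parameter, $A$ is a retract of $B$ in $E$-theory; Szab\'o \cite{Sza} and Gardella \cite{Gar} used this for actions with the continuous Rokhlin property. A discrete parameter does not directly give such a retraction, because approximate information may miss the classes in the closure of zero. These classes are studied in \cite{Dad05, CS, BD}. Closest in spirit to our argument is the work of Willett and Yu \cite[Theorem 1.10]{WY}. They also test the UCT against coefficients with trivial $K$-theory, and obtain a local criterion from controlled $KK$-theory and a Milnor sequence. Step (c) lets us avoid both tools.

The paper is organized as follows. The first section states the facts about $KK$-theory that we use. The second section proves the extension property and treats simplicity, nuclearity, nuclear dimension, decomposition rank and tensorial absorption (cf.\ Theorem \ref{regularity}). Here the arguments are essentially those of \cite[2.9(1)--(5)]{BS}. The third section contains the new proof for the UCT (cf.\ Theorem \ref{UCT}) and deduces the theorem above, also for the other customary definitions of classifiability. The remaining permanence properties listed in \cite[2.8, 2.9]{BS} do not enter that theorem, and we do not revisit them. No result of \cite{BS} is used.


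\section{Preliminaries}

\begin{notae}
\begin{enumerate}[label={$\bullet$},leftmargin=*]
\item For a \cstar-algebra $D$, put $D_\infty=\ell^\infty(\IN,D)/c_0(\IN,D)$. It contains $D$ as the classes of constant sequences. A $*$-homomorphism $h$ induces a map $h_\infty$ between sequence algebras. Multipliers of $D$ act termwise as multipliers of $\ell^\infty(\IN,D)$ and of $D_\infty$.
\item We write $SD=C_0((0,1),D)$, $D^\sim$ for the unitization, and $\CK$ for the compact operators, with matrix units $e_{ij}$, $i,j\geq 0$.
\item We call $D$ \emph{$K$-trivial} if $K_0(D)=K_1(D)=0$.
\item Let $\iota,\bar\iota:A\to A*A$ be the two inclusions into the full free product. Cuntz's algebra $qA$ is the closed ideal generated by all $\iota(a)-\bar\iota(a)$. For a $*$-homomorphism $\phi:A\to B$, the map $\phi*\phi$ restricts to $q\phi:qA\to qB$.
\end{enumerate}
\end{notae}

Apart from functoriality, we need the following classical facts about $KK$-theory.

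\begin{theorem} \label{KK}
Let $A$ be a separable \cstar-algebra, and let $E$ range over separable \cstar-algebras.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \label{KK:1} \textup{(\cite{Kas}, see also \cite{Ska, Bla})} The functor $KK(A,-)$ is homotopy invariant and sends the corner embeddings $E\to M_2(E)$ and $E\to E\otimes\CK$ to isomorphisms. If $A$ is nuclear, it is half-exact: for every closed ideal $I\subset E$, the sequence $KK(A,I)\to KK(A,E)\to KK(A,E/I)$ is exact.
\item \label{KK:2} \textup{(\cite{Cun})} The algebra $qA$ is $KK$-equivalent to $A$, and every element of $KK(qA,E\otimes\CK)$ is the class of a $*$-homomorphism $qA\to E\otimes\CK$.
\item \label{KK:3} \textup{(\cite[Section 5]{Ska}, \cite[23.10.5]{Bla})} $A$ satisfies the UCT if and only if $KK(A,E)=0$ for all $K$-trivial $E$.
\end{enumerate}
\end{theorem}

\begin{rem}[cf.\ {\cite[Appendix B]{CGSTW}}] \label{nonseparable}
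For arbitrary $E$, we define $KK(A,E)$ as usual to be the direct limit of $KK(A,E_0)$ over the separable \cstar-subalgebras $E_0\subset E$. Then \ref{KK} holds without separability of $E$, and we will use it in this form.

Indeed, homotopy invariance, stability and \ref{KK:2} pass directly to the limit, because the subalgebras $C([0,1],E_0)$, $M_2(E_0)$ and $E_0\otimes\CK$ are cofinal in the respective systems. For half-exactness, let $x\in KK(A,E)$ have zero image in $KK(A,E/I)$. For large enough $E_0$, it comes from an element of $KK(A,E_0)$ with zero image in $KK(A,E_0/(I\cap E_0))$, and hence from $KK(A,I\cap E_0)$. For \ref{KK:3}, let $E$ be $K$-trivial and $E_0\subset E$ separable. Separable algebras have countable $K$-groups, so there are separable subalgebras $E_0\subset E_1\subset\dots\subset E$ such that each inclusion $E_n\subset E_{n+1}$ is zero on $K$-theory. The closure of their union is $K$-trivial. Thus the separable $K$-trivial subalgebras of $E$ are cofinal.
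\end{rem}

\begin{rem} \label{isometries}
Let $s\in\CM(E)$ be an isometry. Then $\ad(s):x\mapsto sxs^*$ induces the identity on $KK(A,E)$ and on $K_*(E)$. This is because conjugation by the columns $(\cos\theta\cdot s,\ \sin\theta\cdot 1)^{\mathrm T}$ joins $\ad(s)\oplus 0$ to $0\oplus\id_E$ through $*$-homomorphisms $E\to M_2(E)$.

Suppose that $t\in\CM(E)$ is a second isometry with $s^*t=0$. Such a pair exists if $E$ is one of $D$, $\ell^\infty(\IN,D)$ and $D_\infty$ for a stable $D$. The isometries
\[
s_j=t^js,\qquad j\geq 0,
\]
have orthogonal ranges, so $\mu(x\otimes e_{ij})=s_ixs_j^*$ defines a $*$-homomorphism $\mu:E\otimes\CK\to E$. Its composition with the corner embedding is $\ad(s)$, so $\mu$ induces a surjection on $KK(qA,-)$. By \ref{KK}\ref{KK:2}, \emph{every element of $KK(qA,E)$ is then the class of a $*$-homomorphism $qA\to E$.}
\end{rem}


\section{Sequentially split homomorphisms: Regularity properties}

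\begin{defi}[cf.\ {\cite[2.1]{BS}}]
A $*$-homomorphism $\phi:A\to B$ is \emph{sequentially split} if there is a $*$-homomorphism $\psi:B\to A_\infty$ with $\psi(\phi(a))=a$ for all $a\in A$. Such a map $\psi$ is called an \emph{approximate left-inverse} of $\phi$.
\end{defi}

\begin{lemma} \label{extension}
Let $\phi:A\to B$ be a sequentially split $*$-homomorphism between separable \cstar-algebras, and let $D$ be any \cstar-algebra. For every $*$-homomorphism $h:A\to D_\infty$, there is a $*$-homomorphism $g:B\to D_\infty$ with $g\circ\phi=h$.
\end{lemma}
\begin{proof}
Represent an approximate left-inverse of $\phi$ by maps $\psi_m:B\to A$, and represent $h$ by maps $h_n:A\to D$. These need not be linear, but we choose them with $\|\psi_m(b)\|\leq\|b\|$ and $\|h_n(a)\|\leq\|a\|$. Put $\theta_{m,n}=h_n\circ\psi_m$. Fix countable dense $\IQ[i]$-$*$-subalgebras $A'\subset A$ and $B'\subset B$ with $\phi(A')\subset B'$. Let $\delta_1,\delta_2,\dots$ enumerate the following functions of $(m,n)$, where $a\in A'$, $b,c\in B'$ and $\lambda\in\IQ[i]$:
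\begin{gather*}
\|\theta_{m,n}(\lambda b+c)-\lambda\theta_{m,n}(b)-\theta_{m,n}(c)\|,\qquad
\|\theta_{m,n}(b^*)-\theta_{m,n}(b)^*\|,\\
\|\theta_{m,n}(bc)-\theta_{m,n}(b)\theta_{m,n}(c)\|,\qquad
\|\theta_{m,n}(\phi(a))-h_n(a)\|.
\end{gather*}
Since $h$ is a $*$-homomorphism, $\limsup_n\delta_l(m,n)$ is at most the corresponding defect of $\psi_m$, which in the last case is $\|\psi_m(\phi(a))-a\|$. It therefore tends to $0$ as $m\to\infty$. Choose $m_k$ and $N_1<N_2<\dots$ such that $\delta_l(m_k,n)<1/k$ for $l\leq k$ and $n\geq N_k$. Set $g_n=\theta_{m_k,n}$ for $N_k\leq n<N_{k+1}$. Then $b\mapsto[(g_n(b))_n]$ is a contractive $*$-homomorphism $B'\to D_\infty$ that sends $\phi(a)$ to $h(a)$ for $a\in A'$. Let $g$ be its continuous extension.
\end{proof}

Recall that $\phi:A\to B$ is nuclear if it is a point-norm limit of compositions $\beta\circ\alpha$ of completely positive contractive (c.p.c.) maps $\alpha:A\to F$ and $\beta:F\to B$, with $F$ finite-dimensional. The condition $\dimnuc(\phi)\leq r$ asks instead that $\alpha$ be c.p.c., that $F=F_0\oplus\dots\oplus F_r$, and that each $\beta|_{F_j}$ be c.p.c.\ of order zero. The condition $\dr(\phi)\leq r$ asks in addition that $\beta$ be contractive. For $\phi=\id_A$, these are the corresponding notions for $A$.

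\begin{theorem}[cf.\ {\cite[2.9]{BS}}] \label{regularity}
Let $\phi:A\to B$ be a sequentially split $*$-homomorphism, with $A\neq0$.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \label{reg:1} Separability and simplicity each pass from $B$ to $A$.
\item \label{reg:2} If $\phi$ is nuclear, in particular if $B$ is nuclear, then $A$ is nuclear. Moreover, $\dimnuc(A)\leq\dimnuc(\phi)\leq\dimnuc(B)$ and $\dr(A)\leq\dr(\phi)\leq\dr(B)$.
\item \label{reg:3} If $B$ is separable and $B\cong B\otimes\CD$ for a strongly self-absorbing \cstar-algebra $\CD$, then $A\cong A\otimes\CD$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\psi$ be an approximate left-inverse of $\phi$.

\ref{reg:1}: The map $\phi$ is injective, which settles separability. Let $B$ be simple and let $a,a'\in A$ with $a\neq0$. Then $\phi(a')$ is approximated by finite sums $\sum_j x_j\phi(a)y_j$, so $a'$ is approximated by $\sum_j\psi(x_j)a\psi(y_j)$. Taking late terms of representing sequences, we see that $a'$ lies in the closed ideal of $A$ generated by $a$.

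\ref{reg:2}: A c.p.c.\ map from a finite-dimensional \cstar-algebra into a quotient has a c.p.c.\ lift \cite{CE}, and a c.p.c.\ order zero map has a c.p.c.\ order zero lift \cite[1.2.4]{Win09}. Given an approximation $\beta\circ\alpha$ of $\phi$, lift $\psi\circ\beta$ to a sequence of maps $\beta_n:F\to A$. For the two dimensions, do this separately on each $F_j$. Then
\[
\limsup_{n\to\infty}\|\beta_n(\alpha(a))-a\|\leq\|\beta(\alpha(a))-\phi(a)\|,\qquad a\in A.
\]
If $\beta$ is contractive, then $\limsup_n\|\beta_n(1)\|\leq1$. Dividing $\beta_n$ by $\max(1,\|\beta_n(1)\|)$ then makes it contractive and preserves the estimate. For large $n$, the map $\beta_n\circ\alpha$ is an approximation of $\id_A$ of the required kind. The inequalities involving $B$ follow by composing approximations of $\id_B$ with $\phi$.

\ref{reg:3}: A separable \cstar-algebra $C$ satisfies $C\cong C\otimes\CD$ if and only if $\id_C\otimes1:C\to C\otimes\CD$ is sequentially split. This is \cite[2.3]{TW}; the $K_1$-injectivity of $\CD$ is automatic by \cite{Win11}. Applying \ref{extension} to $\id_B\otimes 1$ and $\psi$, we get $g:B\otimes\CD\to A_\infty$ with $g(b\otimes1)=\psi(b)$. Now $g\circ(\phi\otimes\id_\CD)$ is an approximate left-inverse of $\id_A\otimes1$.
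\end{proof}


\section{Sequentially split homomorphisms: The UCT}

\noindent
The next three lemmas are the steps (a), (b) and (c) of the introduction.

\begin{lemma}[cf.\ {\cite[Section 2.7]{WYbook}}] \label{K-trivial}
If $D$ is stable and $K$-trivial, then $D_\infty$ is $K$-trivial.
\end{lemma}
\begin{proof}
The algebra $c_0(\IN,D)$ is $K$-trivial. By the six-term sequence, it suffices to treat $L=\ell^\infty(\IN,D)$. Let $s,t$ and $s_j=t^js$ be isometries in $\CM(D)$ as in \ref{isometries}.

An element of $K_0(L)$ has the form $[p]-[e]$ for projections $e\in M_k(\IC)$ and $p=(p_n)_n\in e+M_k(L)$. Fix $n$. Since $K_0(D)=0$, there are $r\geq1$ and $v\in M_{k+r}(D^\sim)$ with $v^*v=p_n\oplus1_r$ and $vv^*=e\oplus1_r$. After multiplying $v$ on the left by the adjoint of its scalar part, we may assume that its scalar part is $e\oplus1_r$. The $(k+1)\times(k+r)$ matrix $T=1_k\oplus(s_1\ \cdots\ s_r)$ satisfies $T^*T=1$, and so
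\[
w_n=TvT^*+1-TT^*\in(e\oplus1)+M_{k+1}(D)
\]
satisfies $w_n^*w_n=p_n\oplus1$ and $w_nw_n^*=e\oplus1$. The size of $w_n$ is independent of $n$, so the sequence $(w_n)_n$ shows that $[p]=[e]$.

An element of $K_1(L)$ is the class of a unitary $u=(u_n)_n\in1+M_k(L)$. Replacing $D$ by $M_k(D)$, we may assume $k=1$. As $D$ is stable, $K_1(D)$ is the group of path components of the unitaries in $1+D$. Hence there are unitaries $u_{n,j}\in1+D$, $j\geq0$, with $u_{n,0}=u_n$, with $\|u_{n,j}-u_{n,j+1}\|\leq1$, and with $u_{n,j}=1$ for all large $j$, depending on $n$. The finite sums
\[
x_n=1+\sum_{j\geq0}s_j(u_{n,j}-1)s_j^*,\qquad
y_n=1+\sum_{j\geq0}s_j(u_{n,j+1}-1)s_j^*
\]
define unitaries $x,y\in1+L$. The $s_j$ have orthogonal ranges, so $\|x-y\|\leq1$ and $[x]=[y]$. On the other hand,
\[
x=\big(1+s(u-1)s^*\big)\big(1+t(y-1)t^*\big),
\]
so $[x]=[u]+[y]$ by \ref{isometries}. Thus $[u]=0$.
\end{proof}

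\begin{lemma} \label{surjective}
Let $\phi:A\to B$ be a sequentially split $*$-homomorphism between separable \cstar-algebras. For every stable \cstar-algebra $D$, the map
\[
(q\phi)^*:KK(qB,D_\infty)\to KK(qA,D_\infty)
\]
is surjective.
\end{lemma}
\begin{proof}
Let $\psi$ be an approximate left-inverse of $\phi$. The pair $\iota_\infty\circ\psi$, $\bar\iota_\infty\circ\psi$ defines a $*$-homomorphism $\Psi:B*B\to(A*A)_\infty$. The two maps agree modulo the ideal $(qA)_\infty$, so $\Psi(qB)\subset(qA)_\infty$. Also, $\Psi\circ(\phi*\phi)$ is the canonical inclusion, since this holds on both copies of $A$. Thus $q\phi$ is sequentially split.

By \ref{isometries}, each element of $KK(qA,D_\infty)$ is the class of a $*$-homomorphism $h:qA\to D_\infty$. By \ref{extension}, we have $h=g\circ q\phi$ for a $*$-homomorphism $g:qB\to D_\infty$. Hence $[h]=(q\phi)^*[g]$.
\end{proof}

\begin{lemma} \label{detection}
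Let $H$ be a homotopy invariant, half-exact functor from \cstar-algebras to abelian groups. If $H(D_\infty)=0$ and $H((SD)_\infty)=0$, then $H(D)=0$.
\end{lemma}
\begin{proof}
Let $P=C_b([0,\infty),D)$ be the algebra of all bounded continuous paths, and let $P_0=C_0([0,\infty),D)$. Evaluation at the integers maps $P$ onto $\ell^\infty(\IN,D)$ and $P_0$ onto $c_0(\IN,D)$, by linear interpolation. Restriction to the intervals $(n,n+1)$ identifies the two kernels with $\ell^\infty(\IN,SD)$ and $c_0(\IN,SD)$. We obtain an exact sequence (cf.\ \cite{Tho})
\[
0\longrightarrow(SD)_\infty\longrightarrow P/P_0\longrightarrow D_\infty\longrightarrow0,
\]
and therefore $H(P/P_0)=0$. The algebra $P_0$ is the cone over $D$, so $H(P_0)=0$, and it follows that $H(P)=0$. But $\id_D$ factors through $P$, by way of the constant paths and evaluation at $0$. So $H(D)=0$.
\end{proof}

\begin{theorem} \label{UCT}
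Let $\phi:A\to B$ be a sequentially split $*$-homomorphism between separable \cstar-algebras. If $A$ is nuclear and $B$ satisfies the UCT, then $A$ satisfies the UCT. In particular, the property of being nuclear and satisfying the UCT passes from $B$ to $A$.
\end{theorem}
\begin{proof}
Let $D$ be stable and $K$-trivial. By \ref{K-trivial} and \ref{KK}\ref{KK:2}, \ref{KK:3}, we have
\[
KK(qB,D_\infty)\cong KK(B,D_\infty)=0.
\]
By \ref{surjective}, it follows that
\[
KK(A,D_\infty)\cong KK(qA,D_\infty)=0.
\]
The same applies to $SD$, which is also stable and $K$-trivial. Since $A$ is nuclear, $KK(A,-)$ is half-exact, and \ref{detection} gives $KK(A,D)=0$. For an arbitrary $K$-trivial $E$, we conclude that $KK(A,E)\cong KK(A,E\otimes\CK)=0$. So $A$ satisfies the UCT by \ref{KK}\ref{KK:3}. The last assertion follows with \ref{regularity}\ref{reg:2}.
\end{proof}

\begin{cor} \label{main}
Let $\phi:A\to B$ be a sequentially split $*$-homomorphism, with $A\neq 0$. If $B$ is separable and simple, has finite nuclear dimension and satisfies the UCT, then the same holds for $A$. This remains true if finite nuclear dimension is replaced by nuclearity together with $\CZ$-stability.
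\end{cor}
\begin{proof}
In both cases $B$ is nuclear, so this follows from \ref{regularity} and \ref{UCT}.
\end{proof}

\begin{rem}
Some authors also require classifiable algebras to be non-elementary, or to be unital. The first condition is inherited in \ref{main}. Indeed, an approximate left-inverse is injective because $B$ is simple. If $p\in A$ is a non-zero projection with $pAp=\IC p$, then the simple algebra $\phi(p)B\phi(p)$ embeds into the commutative algebra $pA_\infty p$. It is therefore one-dimensional, and $B$ is elementary.

Under the second convention, the theorem has to be read for unital $A$ and $B$, and it is then a special case of \ref{main}. The existence of a unit is not itself inherited. To see this, let $s,t$ be the generators of $\CO_2$, put $p_n=1-t^nt^{*n}$, and let $A$ be the closure of $\bigcup_np_n\CO_2p_n$, which has no unit. The isometries $v_n=p_n+t^nst^{*n}$ satisfy $v_np_n=p_n$ and $v_nv_n^*=p_{n+1}$. So $b\mapsto[(v_nbv_n^*)_n]$ is an approximate left-inverse of the inclusion $A\subset\CO_2$.
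\end{rem}


\end{document}
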